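\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{A Short Proof that Local Search Beats $\frac d2$ for the\\ Maximum Weight Independent Set Problem\\ in $d$-Claw Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local search for the Maximum Weight Independent Set Problem in $d$-claw free graphs, where $d\geq 3$. Neuwohner \cite{Neuwohner} proved that improving the sum of squared weights by exchanges of size at most $(d-1)^2+(d-1)$ gives the approximation ratio $\frac d2-\frac{1}{63{,}700{,}992}$. We prove her theorem, for the same algorithm, from one exchange inequality and one double count. The argument uses no thresholds, no classification of vertices and no auxiliary graph. It also yields the better ratio $\frac{d-1}{2}\sqrt{\frac{d-1}{d-2}}$, which is always below $\frac d2-\frac1{12}$, equals $\frac d2-\frac14+\mathcal O(\frac1d)$, and is tight for $d=3$.
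\end{abstract}

\section{Introduction}

A \emph{$d$-claw} is a star with $d$ leaves, known as its \emph{talons}, and a graph is \emph{$d$-claw free} if it has no induced $d$-claw. Given such a graph with positive vertex weights, the Maximum Weight Independent Set Problem (MWIS) asks for a heaviest set of pairwise non-adjacent vertices. An important special case is weighted $k$-Set Packing, where one selects a heaviest disjoint subfamily from a family of sets of size at most $k$. No such set meets $k+1$ disjoint sets, so the intersection graph of the family is $(k+1)$-claw free. Accordingly, we write $k:=d-1$ throughout.

For unit weights, Hurkens and Schrijver \cite{HurkensSchrijver} showed that exchanges of constant size achieve the ratio $\frac k2+\epsilon$. For general weights, Arkin and Hassin \cite{ArkinHassin} found that the same approach cannot beat $k-1$. Chandra and Halld\'orsson \cite{ChandraHalldorsson} reached $\frac{2d}3+\epsilon$ by choosing the exchanges greedily. Berman \cite{Berman} then obtained $\frac d2+\epsilon$ with the algorithm \emph{SquareImp}, which swaps in the talons of a claw whenever this increases the sum of the \emph{squared} weights.

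Neuwohner \cite{Neuwohner} was the first to get below $\frac d2$. She admitted all exchanges of size at most $k^2+k$ and proved the ratio $\frac d2-\frac1{63{,}700{,}992}$. Her proof describes the instances on which Berman's analysis is almost tight. It distinguishes payback, single and double vertices, runs the charging argument a second time on a reduced instance, and depends on two parameters that have to satisfy eleven inequalities.

The simplest analysis beating $\frac d2$ that we know of, and the work closest to ours, is by Thiery and Ward \cite{ThieryWard}. They identify two kinds of slack in Berman's proof, fix a threshold below which two weights count as close, and use it to define a directed graph on the current solution. Claws that are linked in this graph are grouped into larger exchanges, the remaining claws receive a separate estimate, and the threshold is chosen to balance the two cases. With exchanges of size $k^2(k-1)+k$, which exceeds the size in \cite{Neuwohner} for $d\geq4$, they obtain $1.811$ for $d=4$ and $\frac d2-\frac14+o(1)$ for large $d$. Still larger exchanges and finer decompositions lower the ratio for $d=4$ to $1.786$ \cite{ThieryWard} and to $\sqrt3$ (Thiery \cite{Thiery}; see also the account in \cite{TongXu}).

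Better guarantees are by now available through other algorithms. For Set Packing, see \cite{NeuwohnerLimits,SingerThiery,TazikiZenklusen} for large $k$ and \cite{TongXu,WangYuYu} for $k=3$. Hajiaghayi and Mittal \cite{HajiaghayiMittal} obtain $(\frac14+o(1))k$, also in $(k+1)$-claw free graphs, by rounding a linear relaxation. Our subject is the analysis of the algorithm in \cite{Neuwohner}, and we do not compete with these ratios.

In this paper, we prove Neuwohner's theorem by an argument hardly longer than the one for $\frac d2$. Several of its ingredients are known. Grouping the vertices of an optimum solution by their heaviest neighbors goes back to \cite{ChandraHalldorsson,Berman}, and the passage from squared to ordinary weights is Berman's. From Thiery and Ward we take the charging-free form of Berman's proof, and the observation that claws swapped in together pay only once for a vertex that several of them remove. What is new is the choice of exchanges and the way they are combined. We use one exchange for \emph{every} vertex $u$ of the optimum solution, made up of the claws centered at the neighbors of $u$. These exchanges overlap, and we simply add up their inequalities. With suitable coefficients, all terms involving a neighbor other than the heaviest one cancel, so we never have to ask whether two weights are close.

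Section~\ref{SecPrelim} fixes notation and recalls Berman's argument. Section~\ref{SecAlgo} states the algorithm and the theorem and contains the complete proof, which relies on no external result. Section~\ref{SecRemarks} comments on exchange sizes and tightness.

\section{Preliminaries}\label{SecPrelim}

Let $d=k+1\geq2$, let $G=(V,E)$ be a finite $d$-claw free graph, and let $w:V\to\mathbb R_{>0}$.

\begin{definition}[neighborhood \cite{Berman}]
For $U,W\subseteq V$, the set $N(U,W)$ consists of the vertices of $W$ that belong to $U$ or are adjacent to a vertex of $U$. We abbreviate $N(\{u\},W)$ to $N(u,W)$.
\end{definition}

\begin{notation}
For a real function $f$ on a set $U$ of vertices, let $f(U):=\sum_{u\in U}f(u)$. In particular, $w^2(U)=\sum_{u\in U}w(u)^2$.
\end{notation}

Claw freeness enters only through the following standard fact.

\begin{proposition}\label{PropDegree}
If $I\subseteq V$ is independent, then $|N(v,I)|\leq k$ for every $v\in V$.
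\end{proposition}
\begin{proof}
If $v\in I$, then $N(v,I)=\{v\}$. If $v\notin I$, any $d$ vertices of $N(v,I)$ would induce a $d$-claw together with $v$.
\end{proof}

\begin{definition}[gain]\label{DefGain}
Let $A^*$ be an independent set and let $A$ be a maximal independent set. For $u\in A^*$, the set $N(u,A)$ is non-empty by maximality. Fix a heaviest vertex $n(u)$ in it, and let $R(u):=N(u,A)\setminus\{n(u)\}$ be the rest. The \emph{gain} at $v\in A$ is
\[
g(v):=\sum_{u\in A^*:\,n(u)=v}\bigl(w^2(u)-w^2(R(u))\bigr).
\]
\end{definition}

Thus $g(v)$ is the squared weight that the vertices assigned to $v$ have left once each has paid for its other neighbors. It may be negative. The same summands occur in \cite{Berman,ThieryWard} and in the contributions of \cite{Neuwohner}.

For comparison, we recall Berman's bound, essentially as presented in \cite{ThieryWard}; it is not used later. When SquareImp stops, $g(v)\leq w^2(v)$ holds for all $v\in A$. Together with Proposition~\ref{PropDegree} and $w(R(u))\geq w^2(R(u))/w(n(u))$, this gives
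\[
(k+1)\cdot w(A)\geq\sum_{u\in A^*}w(N(u,A))+\sum_{v\in A}\frac{g(v)}{w(v)}
\geq\sum_{u\in A^*}\left(w(n(u))+\frac{w^2(u)}{w(n(u))}\right)\geq2\cdot w(A^*).
\]

\section{Improving the Approximation Factor}\label{SecAlgo}

\subsection{The Local Improvement Algorithm}

\begin{definition}[local improvement \cite{Neuwohner}]
Let $A\subseteq V$ be independent. A \emph{local improvement} of $w^2(A)$ is an independent set $X\subseteq V$ with $|X|\leq(d-1)^2+(d-1)$ and $w^2((A\setminus N(X,A))\cup X)>w^2(A)$.
\end{definition}

Since $X$ is disjoint from $A\setminus N(X,A)$, the last condition is equivalent to $w^2(X)>w^2(N(X,A))$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{a $d$-claw free graph $G=(V,E)$ with weights $w:V\to\mathbb R_{>0}$}
\KwOut{an independent set $A$}
$A\gets\emptyset$\;
\While{$w^2(A)$ has a local improvement $X$}{$A\gets(A\setminus N(X,A))\cup X$\;}
\Return $A$\;
\caption{Neuwohner's local improvement algorithm \cite{Neuwohner}}\label{Algo}
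\end{algorithm}

Every step of Algorithm~\ref{Algo} keeps $A$ independent and increases $w^2(A)$, so the algorithm terminates. Its output is maximal, because a vertex that could be added would be a local improvement on its own. We prove the following guarantee.

\begin{theorem}\label{TheoMain}
Let $A$ be the output of Algorithm~\ref{Algo} and let $A^*$ be an independent set of maximum weight. If $d=2$, then $w(A)=w(A^*)$. If $d\geq3$, then $w(A^*)\leq\rho_d\cdot w(A)$, where
\[
\rho_d:=\frac{d-1}{2}\sqrt{\frac{d-1}{d-2}}\;<\;\frac d2-\frac1{12}\;<\;\frac d2-\frac{1}{63{,}700{,}992}.
\]
\end{theorem}

The main theorem of \cite{Neuwohner} is printed for all $d\geq2$. For $d=2$, its factor is less than $1$, which no algorithm can achieve. What the proof in \cite{Neuwohner} establishes in that case is optimality, as stated above.

The usual rounding of the weights \cite{ChandraHalldorsson,Berman,Neuwohner} turns Theorem~\ref{TheoMain} into a polynomial time guarantee. We repeat this step in Appendix~\ref{SecAppendix} for completeness.

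\begin{corollary}\label{CorPoly}
For fixed $d\geq3$ and any $\epsilon>0$, the MWIS in $d$-claw free graphs, and hence weighted $(d-1)$-Set Packing, can be approximated within $\rho_d+\epsilon$ in time polynomial in the input size and $\frac1\epsilon$.
\end{corollary}

\subsection{Analysis of the Performance Ratio}

Fix $A$ and $A^*$ as in Theorem~\ref{TheoMain}, and $n$, $R$ and $g$ as in Definition~\ref{DefGain}. Since the algorithm has stopped,
\begin{equation}\label{EqLocal}
w^2(X)\leq w^2(N(X,A))\qquad\text{for all $X\subseteq A^*$ with $|X|\leq k^2$.}
\end{equation}

Berman's analysis bounds the gain at the single vertex $n(u)$ by $w^2(n(u))$. Our only lemma says that the same bound holds for the total gain at \emph{all} neighbors of $u$. The reason is that $u$ has already paid for the other neighbors.

\begin{lemma}\label{LemExchange}
Let $u\in A^*$ and $\{n(u)\}\subseteq S\subseteq N(u,A)$. Then $g(S)\leq w^2(n(u))$.
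\end{lemma}
\begin{proof}
Let $X:=\{x\in A^*:n(x)\in S\}$. Then $u\in X$, and Proposition~\ref{PropDegree} gives $|X|\leq k|S|\leq k^2$. Every vertex of $N(X,A)$ lies in $R(x)$ for some $x\in X$, or else in $S\subseteq\{n(u)\}\cup R(u)$. As $u\in X$, it follows that
\[
N(X,A)\subseteq\{n(u)\}\cup\bigcup_{x\in X}R(x).
\]
Hence \eqref{EqLocal} yields $g(S)=w^2(X)-\sum_{x\in X}w^2(R(x))\leq w^2(n(u))$.
\end{proof}

We now sum over the neighborhoods $N(u,A)$ as Berman does, but with $w$ replaced by a weight $y$ that takes the gains into account.

\begin{proof}[Proof of Theorem~\ref{TheoMain}]
If $d=2$, Proposition~\ref{PropDegree} shows that $n$ is injective and that $N(u,A)=\{n(u)\}$ for all $u\in A^*$. Then $w(u)\leq w(n(u))$ by \eqref{EqLocal}, and so $w(A^*)\leq w(A)$.

Now let $d\geq3$, that is, $k\geq2$. Every $v\in A$ satisfies $g(v)\leq w^2(v)$: if $v=n(u)$ for some $u\in A^*$, this is Lemma~\ref{LemExchange} with $S=\{v\}$, and otherwise $g(v)=0$. Therefore,
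\[
y(v):=k\cdot w(v)-\frac{g(v)}{w(v)}\geq0\qquad\text{for all }v\in A.
\]
Let $u\in A^*$. Using first that $n(u)$ is heaviest in $N(u,A)$ and $y\geq0$, and then Lemma~\ref{LemExchange} with $S=N(u,A)$, we get
\begin{align}
w(n(u))\cdot y(N(u,A))\geq\sum_{v\in N(u,A)}w(v)\cdot y(v)&=k\cdot w^2(N(u,A))-g(N(u,A))\notag\\
&\geq(k-1)\cdot w^2(n(u))+k\cdot w^2(R(u)).\label{EqNeighborhood}
\end{align}
By Proposition~\ref{PropDegree}, each $v\in A$ lies in $N(u,A)$ for at most $k$ vertices $u\in A^*$. As $y\geq 0$, this gives $k\cdot y(A)\geq\sum_{u\in A^*}y(N(u,A))$. Consequently,
\begin{align*}
k^2\cdot w(A)&=k\cdot y(A)+k\sum_{v\in A}\frac{g(v)}{w(v)}&&\text{(definition of $y$)}\\
&\geq\sum_{u\in A^*}\left(y(N(u,A))+k\cdot\frac{w^2(u)-w^2(R(u))}{w(n(u))}\right)&&\text{(definition of $g$)}\\
&\geq\sum_{u\in A^*}\left((k-1)\cdot w(n(u))+k\cdot\frac{w^2(u)}{w(n(u))}\right)&&\text{(by \eqref{EqNeighborhood})}\\
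&\geq2\sqrt{k(k-1)}\cdot w(A^*)&&\text{($a+b\geq2\sqrt{ab}$).}
\end{align*}
This is the claimed bound, since $\rho_d=k^2/(2\sqrt{k(k-1)})$. Finally, for $k\geq2$ we have
\[
(k-1)(6k+5)^2-36k^3=(k-2)(24k+13)+1>0,
\]
so $2\rho_d=\sqrt{k^3/(k-1)}<k+\frac56=d-\frac16$.
\end{proof}

\section{Further Remarks}\label{SecRemarks}

The proof needs slightly smaller exchanges than Algorithm~\ref{Algo} allows. The set $X$ in Lemma~\ref{LemExchange} is covered by the at most $k$ sets $N(v,A^*)$ with $v\in S$. Each of them has at most $k$ elements and contains $u$, so $|X|\leq k(k-1)+1$. Theorem~\ref{TheoMain} therefore remains true if only improvements of size at most $(d-1)(d-2)+1$ are considered. For $d=4$, improvements of size $7$ give the ratio $\rho_4<1.838$. In comparison, \cite{Neuwohner} uses size $12$, and the ratio $1.811$ of \cite{ThieryWard} uses size $21$.

For $d=3$, the value $\rho_3=\sqrt2$ is the exact worst case of Algorithm~\ref{Algo}, by the star example of \cite{ThieryWard} with two talons. On a path with weights $1,\sqrt2,1$, the algorithm may pick the middle vertex and stop, while the optimum has weight $2$. We do not claim tightness for $d\geq4$. It would be interesting to know whether summing over overlapping exchanges also gives short proofs of the bounds for larger exchanges in \cite{ThieryWard,Thiery}.

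\appendix
\section{Proof Omitted in the Main Part}\label{SecAppendix}

\begin{proof}[Proof of Corollary~\ref{CorPoly}]
Assume $V\neq\emptyset$ and let $A^*$ be an optimum solution. Build an independent set $A'$ greedily, in order of non-increasing weight. For every $u\in A^*$, the set $N(u,A')$ contains a vertex of weight at least $w(u)$, so $w(A')\leq w(A^*)\leq k\cdot w(A')$ by Proposition~\ref{PropDegree}.

Put $M:=1+\lceil d/\epsilon\rceil$ and scale $w$ so that $w(A')=M|V|$. Run Algorithm~\ref{Algo} with the weights $\lfloor w\rfloor$ on the subgraph induced by the vertices with $\lfloor w(v)\rfloor>0$. The integer $\lfloor w\rfloor^2(A)$ increases in every iteration and never exceeds $w(A^*)^2\leq(kM|V|)^2$, which bounds the number of iterations. Each iteration takes time $\mathcal O(|V|^{k^2+k}(|V|+|E|))$ by enumeration. By Theorem~\ref{TheoMain}, the output $A$ satisfies
\[
\rho_d\cdot w(A)\geq\rho_d\cdot\lfloor w\rfloor(A)\geq\lfloor w\rfloor(A^*)\geq w(A^*)-|V|\geq\left(1-\frac1M\right)w(A^*).
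\]
The approximation ratio is thus at most $\rho_d+\frac{\rho_d}{M-1}\leq\rho_d+\epsilon$.
\end{proof}

\end{document}
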